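\documentclass[12pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\allowdisplaybreaks

\def\bbZ{\mathbb Z}
\def\bbP{\mathbb P}
\def\rme{\mathrm e}
\def\rmi{\mathrm i}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\title{Three-coloring and elliptic SOS models with\\ domain wall boundary conditions.\\ Functional equations and thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2008 Razumov and Stroganov found three-term functional equations for the domain wall partition function of the three-coloring model. We extend them to the elliptic SOS model at every root of unity and show that they determine the partition function up to a factor. We then find the asymptotics of the inhomogeneous partition function for any real crossing parameter, with an explicit constant factor and an exponentially small error. For three-colorings the answer is algebraic in the weights of the colors. In particular, it proves Rosengren's conjecture on the free energy.
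\end{abstract}

\section{Introduction}

Take a square lattice of $(n+1)\times(n+1)$ faces and give each face a color from $\bbZ_3$, so that faces sharing an edge are colored differently. Under the domain wall boundary conditions the upper left and the lower right faces have color $0$, and the color grows by $1$ at each step along the boundary away from these two faces. If a coloring has $k_r$ faces of color $r$, we give it the weight $z_0^{k_0}z_1^{k_1}z_2^{k_2}$. The sum of these weights is the partition function $Z_n^{\mathrm{3C}}(z_0,z_1,z_2)$. We take the numbers $z_r$ positive and, by homogeneity, assume that $z_0z_1z_2=1$. Then there is a unique $\varepsilon\in[0,1)$ with
\begin{equation}
\left(\frac1{z_0}+\frac1{z_1}+\frac1{z_2}\right)^3=\frac{(3-\varepsilon^2)^3}{1-\varepsilon^2}, \label{eps}
\end{equation}
and $\varepsilon=0$ only for $z_0=z_1=z_2=1$. At this point the partition function counts alternating sign matrices. Their number is known \cite{Zei96,Kup96}, and it follows that \cite{BleFok06}
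\begin{equation}
Z_n^{\mathrm{3C}}(1,1,1)\sim \mathrm{const}\cdot n^{-5/36}\,(3\sqrt3/4)^{n^2}. \label{asm}
\end{equation}

The free energy of the model on a torus was computed by Baxter in 1970 \cite{Bax70}. For the domain wall boundary conditions Rosengren \cite[Conjecture 3.14]{Ros11} conjectured in 2009 a different value, namely\footnote{His parameter $\zeta$ is $(1+\varepsilon)/(1-\varepsilon)$.}
\begin{equation}
\lim_{n\to\infty}\bigl(Z_n^{\mathrm{3C}}\bigr)^{1/n^2}=w,\qquad w=\frac{(9-\varepsilon^2)^{3/4}}{4\,(1-\varepsilon^2)^{1/12}}. \label{conj}
\end{equation}

The three-coloring model is a special case of Baxter's elliptic, or eight-vertex, SOS model \cite{Bax73}. There the faces carry integer heights, adjacent heights differ by $1$, and the boundary heights are given by the same rule as above. Reduction modulo $3$ is a bijection from these states to the colorings. Let $\lambda$ be real, $0<\eta<\pi$ and $p=\rme^{-L}$ with $L>0$. Our theta functions are those of \cite{WhiWat27}, of nome $p$ unless another nome is shown, so that the quasi-periods are $\pi$ and $\rmi L$. We write
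\[
[u]=\frac{\theta_1(u)}{\theta_1'(0)},\qquad g_r=\theta_4(\lambda+r\eta),\qquad \zeta_r=\frac{g_{r-1}\,g_{r+1}}{g_r^2}.
\]
The weight of a vertex with spectral parameter $\varphi$ depends on the four surrounding heights as follows:
\begin{equation}
\begin{array}{c@{\qquad}c@{\qquad}c}
\blk{r\mp1}{r}{r}{r\pm1} & \blk{r}{r\mp1}{r\pm1}{r} & \blk{r}{r\pm1}{r\pm1}{r}\\[1.3em]
\dfrac{[\eta/2-\varphi]}{[\eta]} & \zeta_r^{1/2}\,\dfrac{[\eta/2+\varphi]}{[\eta]} & \dfrac{\theta_4(\lambda+r\eta\pm(\eta/2+\varphi))}{g_r}
\end{array} \label{weights}
\end{equation}
They are positive for $|\varphi|<\eta/2$. The internal vertex in row $i$ and column $j$ has the spectral parameter $\varphi_{ij}=\chi_i-\psi_j$, and the partition function is denoted by $Z_n(\{\chi\};\{\psi\}|\lambda)$. Put
\[
G_n=\frac{[\eta]^{n^2}\prod_{i<j}[\chi_i-\chi_j][\psi_j-\psi_i]}{\prod_{i,j}[\eta/2-\varphi_{ij}][\eta/2+\varphi_{ij}]}\,\frac{Z_n}{g_n},\qquad
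\sigma=\sum_{i=1}^n(\eta/2-\chi_i+\psi_i),
\]
and let $G_n^r$ be $G_n$ with $\lambda$ replaced by $\lambda+r\eta$.

For $\eta=2\pi/3$, which is the three-coloring case, Razumov and Stroganov \cite{RazStr08a} proved the equations\footnote{Their $F_n^r$ is a constant times $G_n^r\prod_{i,j}\theta_1(3\varphi_{ij}|p^3)$. The extra factor is invariant under the shifts.}
\begin{equation}
\sum_{s=0}^{N-1}G_n^{r+s}(\ldots,\chi_k+s\eta,\ldots;\{\psi\})=0,\qquad
\sum_{s=0}^{N-1}G_n^{r+s}(\{\chi\};\ldots,\psi_k-s\eta,\ldots)=0 \label{fe}
\end{equation}
with $N=3$. These are analogues of Stroganov's equations for the six-vertex model at roots of unity \cite{Str02}, and they were solved in a trigonometric limit in \cite{RazStr08b}. Rosengren wrote $Z_n$ as a sum of determinants \cite{Ros09}. For $\eta=2\pi/3$ he also expressed it through two pfaffians characterized by a three-term equation, and $Z_n^{\mathrm{3C}}$ through two Hankel determinants \cite{Ros16}. Functional equations of another type are due to Galleas \cite{Gal13}. As far as we know, none of these results has led to a proof of (\ref{conj}), or to the asymptotics of $Z_n$ for general $\eta$.

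In Section~\ref{s:2} we prove (\ref{fe}) for every $\eta=\pi M/N$, together with a converse. In Sections~\ref{s:3} and~\ref{s:4} we obtain our main result, the formula (\ref{main}). It gives the asymptotics of $Z_n$, constant factor included, for all $\eta$, $p$, $\lambda$ as above and all real spectral parameters with $|\varphi_{ij}|<\eta/2$. In Section~\ref{s:5} we deduce that for $\varepsilon>0$, with $\varepsilon_n=(-1)^n\varepsilon$ and some $c>0$,
\begin{multline}
Z_n^{\mathrm{3C}}(z_0,z_1,z_2)=\frac{(1+\varepsilon_n)^{3/4}(3-\varepsilon_n)^{1/4}}{\varepsilon^{7/12}(9-\varepsilon^2)^{1/3}}\,
\frac{(-1)^n}{(z_2\,z_{n+1}\,z_{-n})^{2/3}}\\
\times\left(z_{-n}-\frac{(1-\varepsilon^2)^{1/3}}{1+\varepsilon_n}\right)w^{n^2}\bigl(1+O(\rme^{-cn})\bigr), \label{3c}
\end{multline}
where the indices are read modulo $3$. The formulas (\ref{asm}) and (\ref{3c}) cover all positive weights and imply (\ref{conj}). Some identities for theta constants are collected in the Appendix.

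For the six-vertex model the domain wall free energy was found by Korepin and Zinn-Justin \cite{KorZin00,Zin00}, and rigorous asymptotics were obtained by Riemann--Hilbert methods in \cite{BleFok06,BleLie10}. We take from \cite{Zin00} the idea of expanding a determinant as a sum over a discrete gas of particles, which in the antiferroelectric phase fills all sites near the origin. Comparison of the Izergin--Korepin determinant with an explicitly known one appears in the work of Slavnov \cite{Sla03}. Our comparison is with a Frobenius determinant whose real period is $\eta$ instead of $\pi$. The Frobenius formula then also bounds the probability that a site is empty, and no Riemann--Hilbert analysis is needed.

\section{Functional equations at roots of unity from recursion relations}
\label{s:2}

Let $\eta=\pi M/N$ with $M$ and $N$ coprime. We are going to prove the following.

\emph{The equations (\ref{fe}) hold for all $n$, $k$ and $r$. Conversely, fix numbers $\psi_j$ which are pairwise distinct modulo $(\pi/N)\bbZ+\rmi L\bbZ$. Let $G^r$, $r\in\bbZ_N$, be skew-symmetric functions of $\chi_1,\ldots,\chi_n$ such that
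\begin{itemize}
\item[(a)] $G^r\prod_{i,j}[\eta/2-\varphi_{ij}][\eta/2+\varphi_{ij}]$ is entire,
\item[(b)] $\theta_4(\lambda+r\eta+\sigma)\,G^r$ has the periods $\pi$ and $\rmi L$ in each $\chi_i$.
\end{itemize}
If they satisfy the first set of equations (\ref{fe}), then $G^r=cG^r_n$ with $c$ independent of $r$ and $\{\chi\}$.}

We need three known properties of $Z_n$, valid for any $\eta$; see \cite[Section 3]{Ros09}.\footnote{The weights of \cite{Ros09} are obtained from (\ref{weights}) by a linear change of variables, a half-period shift of $\lambda$ and a gauge transformation, as in the Appendix of \cite{RazStr08a}. This multiplies $Z_n$ by an exponential function of $\sigma$.} First, by the Yang--Baxter equation, $Z_n$ is symmetric in the $\chi_i$ and in the $\psi_j$. Second, in any state the part of the weight depending on $\chi_1$ is
\[
\prod_{j<l}[\eta/2-\varphi_{1j}]\;\theta_4(\lambda+(l-1/2)\eta+\varphi_{1l})\prod_{j>l}[\eta/2+\varphi_{1j}]
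\]
for some $l$. Under the shifts of $\chi_1$ by $\pi$ and $\rmi L$ it acquires the factors $(-1)^{n-1}$ and $(-p)^{-n}\exp(-2\rmi(\lambda+n\eta/2+\sum_j\varphi_{1j}))$, which do not depend on $l$. Hence the functions $G_n^r$ are skew-symmetric and have the properties (a) and (b). Third, freezing a corner vertex gives
\begin{align*}
Z_n(\lambda)\big|_{\chi_n=\psi_n-\eta/2}&=\prod_{i<n}\frac{[\eta/2-\varphi_{in}][\eta/2-\varphi_{ni}]}{[\eta]^2}\;Z_{n-1}(\lambda+\eta),\\
Z_n(\lambda)\big|_{\chi_n=\psi_n+\eta/2}&=\frac{g_n}{g_{n-1}}\prod_{i<n}\frac{[\eta/2+\varphi_{in}][\eta/2+\varphi_{ni}]}{[\eta]^2}\;Z_{n-1}(\lambda),
\end{align*}
with $Z_0=1$. In terms of $G_n^r$ these relations read
\begin{equation}
\Res_{\chi_n=\psi_j-\eta/2}G_n^{r-1}=-\Res_{\chi_n=\psi_j+\eta/2}G_n^r=(-1)^{n-j}G_{n-1}^r(\chi_1,\ldots,\chi_{n-1};\psi_1,\ldots,\widehat{\psi_j},\ldots,\psi_n), \label{res}
\end{equation}
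where $G_0^r=1/g_r$. In particular, no $G_n^r$ vanishes identically.

Take any family $G^r$ with the properties (a) and (b), and consider $S=\sum_{s=0}^{N-1}G^{r+s}(\chi_n+s\eta)$. The quantity $\lambda+(r+s)\eta+\sigma$ is the same in all terms, so $\theta_4(\lambda+r\eta+\sigma)S$ is elliptic in $\chi_n$. If $S$ has no poles, this elliptic function is entire and has a zero, so it vanishes. Each possible pole of $S$ comes from exactly two consecutive terms. Therefore $S=0$ for all $r$ if and only if
\begin{equation}
\Res_{\chi_n=\psi_j-\eta/2}G^{r-1}=-\Res_{\chi_n=\psi_j+\eta/2}G^r \label{match}
\end{equation}
for all $j$ and $r$. By (\ref{res}), the functions $G_n^r$ satisfy the first set of equations (\ref{fe}) for generic $\psi_j$, and hence for all $\psi_j$. The second set follows because transposition of the lattice gives $G_n(\{\chi\};\{\psi\})=G_n(\{-\psi\};\{-\chi\})$.

We prove the converse by induction. For $n=1$ the entire function in (a) is a theta function of order one, so $G^r=c_rG_1^r$, and (\ref{match}) gives $c_{r-1}=c_r$. Let $n>1$, and denote the common value of the two sides of (\ref{match}) by $(\partial_jG)^r$. By skew-symmetry the left hand side has no pole at $\chi_i=\psi_j-\eta/2$, and the right hand side has none at $\chi_i=\psi_j+\eta/2$. So $\partial_jG$ has the property (a) with $\chi_n$ and $\psi_j$ omitted. The right hand side shows that it also inherits (b) and the functional equations. Hence $\partial_jG=c_j\,\partial_jG_n$. For $l\ne j$ skew-symmetry gives $\partial_l\partial_j=-\partial_j\partial_l$, while $\partial_l\partial_jG_n\neq0$ by (\ref{res}). Thus all $c_j$ have the same value $c$. Now $G^r-cG_n^r$ has no poles in $\chi_n$, and it vanishes by (b). This proves the converse.

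The same residues give the solution explicitly, and here $\eta$ may again be arbitrary. Put
\[
f(\lambda)=\frac{\theta_3(\lambda)}{\theta_4(\lambda)},\quad
\Phi(u)=\frac{\theta_2(u)}{\theta_2(0)[u]},\quad
D_n(s)=\det_{1\le i,j\le n}\bigl(\Phi(\eta/2-\varphi_{ij})+s\,\Phi(\eta/2+\varphi_{ij})\bigr),
\]
and let $T$ be the shift of $\lambda$ by $\eta$. The function $\Phi$ is odd, $\pi$-periodic and $\rmi L$-antiperiodic, with residue $1$ at the origin. The function $\theta_3(\lambda+\sigma)G_n$ has the same periodicity in $\chi_n$, so it is the linear combination of translates of $\Phi$ prescribed by its residues. By (\ref{res}) and induction on $n$, this combination is the expansion of a determinant along its last row:
\begin{equation}
\theta_3(\lambda+\sigma)\,G_n=D_n(T)f(\lambda). \label{det}
\end{equation}
This is a form of Rosengren's formula \cite[Theorem 5.1]{Ros09}, with his free parameter equal to a half-period.

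\section{Asymptotics of determinants from Frobenius formula}
\label{s:3}

From now on $\eta\in(0,\pi)$ is arbitrary, and $\chi_i$, $\psi_j$ are real with $|\varphi_{ij}|<\eta/2$. Positive constants $c$, $C$, and the constants implied by $O$, depend only on $\eta$ and $p$ and may change from line to line. We use the notation
\begin{gather*}
\an{u}=\frac{\eta}{\pi}\,\frac{\theta_1(\pi u/\eta\,|\,p^{\pi/\eta})}{\theta_1'(0\,|\,p^{\pi/\eta})},\qquad
\kappa=\frac{\pi-\eta}{\eta L},\qquad
\nu=\Bigl|\sum_{j=1}^n\bigl(\rme^{2\pi\rmi\chi_j/\eta}+\rme^{2\pi\rmi\psi_j/\eta}\bigr)\Bigr|,\\
E(x)=\prod_{k\ge1}(1-x^k),\qquad q_a=\rme^{-\pi a/L},\qquad
Q=\frac{E(q_\pi^2)}{E(q_\eta^2)\,E(q_{\pi-\eta}^2)}.
\end{gather*}
The function $\an u$ is the analogue of $[u]$ with the quasi-periods $\eta$ and $\rmi L$. It is convenient to pass to the variables $x_i=\eta/2-\chi_i$ and $y_j=-\psi_j$. Then
\[
0<x_i-y_j<\eta,\qquad \sigma=\sum_i(x_i-y_i),\qquad \nu=\Bigl|\sum_j\bigl(\rme^{2\pi\rmi x_j/\eta}-\rme^{2\pi\rmi y_j/\eta}\bigr)\Bigr|.
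\]
In this section the $x_i$ are distinct, the $y_j$ are distinct, and
\[
\Delta_n=\frac{\prod_{i<j}\an{x_i-x_j}\an{y_j-y_i}}{\prod_{i,j}\an{x_i-y_j}}.
\]
We shall show that, \emph{uniformly for $|s|=1$,}
\begin{equation}
\frac{D_n(s)}{\Delta_n}=Q\sum_{m\in\bbZ}s^m\,\rme^{-\kappa(\sigma-m\eta)^2}\,\frac{\theta_2(\sigma-m\eta)}{\theta_2(0)}+O(\rme^{-c\nu}). \label{Das}
\end{equation}

We begin with the determinant to which $D_n(s)$ will be compared. Let
\[
\Theta_s(v)=\sum_{m\in\bbZ}s^m\rme^{-\pi(v-m\eta)^2/(\eta L)},\qquad K_s(v)=\frac{\Theta_s(v)}{\Theta_s(0)\,\an v}.
\]
The triple product identity shows that $\Theta_s(0)>0$ for $|s|=1$. We have $K_s(v+\eta)=-sK_s(v)$ and $K_s(v+\rmi L)=-K_s(v)$, so $\Theta_s(v)$ is a translate of $\an v$ times an exponential function. The Frobenius determinant formula \cite{Fro82}, see also \cite[Section 2]{Ros09}, therefore takes the form
\begin{equation}
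\det\bigl(K_s(x_i-y_j)\bigr)=\frac{\Theta_s(\sigma)}{\Theta_s(0)}\,\Delta_n. \label{frob}
\end{equation}
We write $\det K_s$ for this determinant.

Let $\Lambda=(2\pi/L)(\bbZ+1/2)$. Suppose that $K$ is $\rmi L$-antiperiodic, that $K(v+a)=\mu K(v)$, and that its only pole modulo $a$ and $\rmi L$ is a simple one at $0$ with residue $1$. For $0<\operatorname{Re}v<a$ it has the Fourier expansion
\[
K(v)=\frac{2\pi}L\sum_{\xi\in\Lambda}k(\xi)\,\rme^{-\xi v},\qquad k(\xi)=\frac1{2\pi\rmi}\int_{a/2}^{a/2+\rmi L}K(v)\,\rme^{\xi v}\,dv=\frac1{1-\mu^{-1}\rme^{-a\xi}},
\]
where the integral is found by moving the contour to the left by $a$. We apply this to $K_s$ and to $\Phi$, and use $\Phi(\eta-v)=-\Phi(v+\pi-\eta)$. In the strip $0<\operatorname{Re}v<\eta$ the functions $K_s(v)$ and $\Phi(v)+s\Phi(\eta-v)$ then have the coefficients $k_s(\xi)$ and $k_s(\xi)R_s(\xi)$ respectively, where
\[
k_s(\xi)=\frac1{1+s^{-1}\rme^{-\eta\xi}},\qquad
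R_s(\xi)=\frac{(1-s\,\rme^{-(\pi-\eta)\xi})(1+s^{-1}\rme^{-\eta\xi})}{1-\rme^{-\pi\xi}}.
\]
Since $R_s(-\xi)=R_{1/s}(\xi)$, we have
\begin{equation}
|R_s(\xi)-1|\le C\rme^{-\eta_0|\xi|},\qquad \xi\in\Lambda,\quad \eta_0=\min(\eta,\pi-\eta). \label{R}
\end{equation}

For $X=\{\xi_1<\dots<\xi_n\}\subset\Lambda$ put $V(X)=(2\pi/L)^n\det(\rme^{-\xi_kx_i})\det(\rme^{\xi_ky_j})$. The Cauchy--Binet formula gives the absolutely convergent expansions
\[
\det K_s=\sum_XV(X)\prod_{\xi\in X}k_s(\xi),\qquad D_n(s)=\sum_XV(X)\prod_{\xi\in X}k_s(\xi)R_s(\xi).
\]
A determinant of real exponentials with distinct parameters never vanishes, so all $V(X)$ have the same sign. Hence
\[
\bbP(X)=\frac{V(X)\prod_{\xi\in X}k_1(\xi)}{\det K_1}
\]
is a probability distribution on the $n$-element subsets of $\Lambda$. For $|s|=1$ we have $|k_s(\xi)/k_1(\xi)|\le\coth(\eta|\xi|/2)$, and the product of these bounds over $\Lambda$ converges. Moreover,
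\[
\Bigl|\prod_{\xi\in X}R_s(\xi)-\prod_{\xi\in\Lambda}R_s(\xi)\Bigr|\le\prod_{\xi\in\Lambda}\bigl(1+|R_s(\xi)-1|\bigr)\sum_{\xi\in\Lambda\setminus X}|R_s(\xi)-1|.
\]
Finally, $|\det K_1|\le C|\Delta_n|$ by (\ref{frob}), because $\Theta_1$ is periodic. Together with (\ref{R}) these estimates give
\begin{equation}
\Bigl|D_n(s)-\det K_s\prod_{\xi\in\Lambda}R_s(\xi)\Bigr|\le C\,|\Delta_n|\sum_{\xi\in\Lambda}\rme^{-\eta_0|\xi|}\,\bbP(\xi\notin X). \label{cmp}
\end{equation}

The main step is to show that the sites near the origin are occupied with high probability:
\begin{equation}
\bbP(\xi\notin X)\le C\,\rme^{\eta|\xi|-c\nu}. \label{hole}
\end{equation}
Neither $\bbP$ nor $\nu$ changes under a common translation of all variables, or under the substitution $(x,y)\to(-y,-x)$. The diameters of the sets $\{x_i\}$ and $\{y_j\}$ add up to less than $\eta$. So we may assume that the second diameter is less than $\eta/2$ and that $\max y_j=-\min y_j$. Writing $\hat u=2\pi u/\eta$, we can then choose $h\in(0,\pi/2)$ such that
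\begin{equation}
|\hat y_j|\le h<\hat x_i<2\pi-h\quad\text{for all $i$, $j$}. \label{arcs}
\end{equation}

Add to the matrix $(K_1(x_i-y_j))$ a row and a column with complex parameters $x_0$ and $y_0$, where $\operatorname{Re}y_0=0$, $\operatorname{Re}x_0=a$, and $\hat a\in\{3\pi/4,\pi,5\pi/4\}$ will be chosen below. All differences $x_i-y_j$ still have their real parts in $(0,\eta)$, so the Cauchy--Binet expansion applies to the enlarged determinant. The coefficient of $\rme^{-\xi x_0}\rme^{\xi y_0}$ in it comes from the sets $X\cup\{\xi\}$ with $\xi\notin X$, and equals
\[
\frac{2\pi}L\,k_1(\xi)\,\bbP(\xi\notin X)\det K_1 .
\]
On the other hand, by the Frobenius formula the enlarged determinant is
\[
\frac{\Theta_1(\sigma+x_0-y_0)}{\Theta_1(\sigma)\,\an{x_0-y_0}}\,\frac{B(x_0)}{B(y_0)}\,\det K_1,\qquad B(u)=\prod_{i=1}^n\frac{\an{u-x_i}}{\an{u-y_i}}.
\]
The first fraction is bounded when the imaginary parts of $x_0$ and $y_0$ lie in $[0,L]$, since $\Theta_1$ is periodic and is positive on the real line. We extract the coefficient by integrating over these imaginary parts. As $\rme^{\xi a}/k_1(\xi)\le2\rme^{\eta|\xi|}$, we find
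\begin{equation}
\bbP(\xi\notin X)\le C\,\rme^{\eta|\xi|}\,\frac{\sup_{t\in\mathbb R}|B(a+\rmi t)|}{\inf_{t\in\mathbb R}|B(\rmi t)|}. \label{hole2}
\end{equation}

To estimate $B$ we use the product expansion of $\theta_1$. For real $u$ and $t$ it shows that $\log|\an{u+\rmi t}|$ equals $\ell_t(\cos\hat u)$ plus a function of $t$ alone, where
\[
\ell_t(z)=\frac12\sum_{k\in\bbZ}\log\left(1-\frac z{\cosh(2\pi(t+kL)/\eta)}\right).
\]
Uniformly in $t$, we have $\ell_t'\le-c_0<0$ and $\ell_t\le C$ on $[-1,1)$, and $\ell_t$, $\ell_t'$, $\ell_t''$ are bounded on $[-1,\cos(\pi/12)]$. Put
\[
\nu_1=\sum_i(\cos\hat y_i-\cos\hat x_i),\qquad \nu_2=\sum_i(\sin\hat x_i-\sin\hat y_i),
\]
so that $\nu^2=\nu_1^2+\nu_2^2$. By (\ref{arcs}) every term of $\nu_1$ is positive, and therefore
\begin{equation}
\log|B(\rmi t)|\ge0,\qquad \log|B(\eta/2+\rmi t)|\le-c_0\nu_1. \label{B1}
\end{equation}

We need one more bound, for the case when $|\nu_2|$ is much larger than $\nu_1$. Let $\nu_2\ge0$ and take $\hat a=3\pi/4$; the case $\nu_2<0$, $\hat a=5\pi/4$ is its mirror image. Put $F(u)=\ell_t(\cos(u-\hat a))$, and choose $\alpha$, $\beta$ so that $F(u)-\alpha-\beta\sin u$ vanishes at $u=\pm h$. Then $\alpha$ and $\beta$ are bounded, and
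\[
\beta=\frac{F(h)-F(-h)}{2\sin h}\le-c_0\sin\hat a=-\frac{c_0}{\sqrt2}.
\]
We claim that for $|u|\le\pi$, $u\ne\pm h$,
\[
\frac{F(u)-\alpha-\beta\sin u}{\cos h-\cos u}\le C_0,
\]
with $C_0$ independent of $t$ and $h$. For $|u|\le2\pi/3$ the numerator has a bounded second derivative, so it is $O(|u^2-h^2|)$, while the modulus of the denominator is at least $c|u^2-h^2|$. For the remaining $u$ the numerator is bounded above and the denominator is at least $1/2$. This proves the claim. The denominator is positive at the points $\hat x_i$ and nonpositive at the points $\hat y_i$. Hence
\begin{align*}
F(\hat x_i)&\le\alpha+\beta\sin\hat x_i+C_0(\cos h-\cos\hat x_i),\\
F(\hat y_i)&\ge\alpha+\beta\sin\hat y_i+C_0(\cos h-\cos\hat y_i).
\end{align*}
Subtracting and summing over $i$, we obtain
\begin{equation}
\log|B(a+\rmi t)|\le-c_0|\nu_2|/\sqrt2+C_0\nu_1. \label{B2}
\end{equation}
If $C_0\nu_1\le c_0|\nu_2|/2$ we use (\ref{B2}). Otherwise we take $a=\eta/2$ and use (\ref{B1}). In both cases $|B(a+\rmi t)|\le\rme^{-c\nu}$ for all $t$, and (\ref{hole2}) gives (\ref{hole}).

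A probability does not decrease when it is raised to the power $\eta_0/(2\eta)<1$. So (\ref{hole}) implies $\bbP(\xi\notin X)\le C\rme^{\eta_0|\xi|/2-c\nu}$, and the sum in (\ref{cmp}) is $O(\rme^{-c\nu})$.

It remains to compute the main term. For $\xi=(2k-1)\pi/L$ we have $\rme^{-a\xi}=q_a^{2k-1}$. Pairing $\xi$ with $-\xi$, and using the triple product identity and (\ref{frob}), we get
\[
\frac{\det K_s}{\Delta_n}\prod_{\xi\in\Lambda}R_s(\xi)=Q\,\Theta_s(\sigma)\,\frac{\sum_{k\in\bbZ}(-s)^kq_{\pi-\eta}^{k^2}}{\sum_{k\in\bbZ}(-1)^kq_\pi^{k^2}}.
\]
With $v=\sigma-m\eta$, the coefficient of $s^m$ in the product of $\Theta_s(\sigma)$ and the numerator is
\[
\sum_k(-1)^k\rme^{-\pi(\pi-\eta)k^2/L-\pi(v+k\eta)^2/(\eta L)}=\rme^{-\kappa v^2}\sum_k(-1)^k\rme^{-(v+\pi k)^2/L}=\sqrt{L/\pi}\;\rme^{-\kappa v^2}\theta_2(v)
\]
by Poisson summation. In the same way the denominator is $\sqrt{L/\pi}\,\theta_2(0)$. The formula (\ref{Das}) is proved.

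\section{Thermodynamic limit for elliptic SOS model}
\label{s:4}

Introduce the functions
\begin{gather*}
W(\varphi)=\frac{[\eta/2-\varphi][\eta/2+\varphi]}{[\eta]\,\an{\eta/2-\varphi}},\qquad
P_n=\prod_{i,j=1}^nW(\varphi_{ij})\prod_{i<j}\frac{\an{\chi_i-\chi_j}\an{\psi_i-\psi_j}}{[\chi_i-\chi_j][\psi_i-\psi_j]},\\
\Xi(\lambda,\sigma)=\sum_{m\in\bbZ}\rme^{-\kappa(\sigma-m\eta)^2}\,\frac{\theta_2(\sigma-m\eta)\,\theta_3(\lambda+m\eta)}{\theta_2(0)\,\theta_3(\lambda+\sigma)\,\theta_4(\lambda+m\eta)},
\end{gather*}
where $\an u/[u]=1$ at $u=0$. Our main result is the following.

\emph{Let $0<\eta<\pi$ and $0<p<1$. On $\mathbb R^2$ the function $\Xi$ lies between two positive constants. For all $n\ge1$, all real $\lambda$, and all real $\chi_i$, $\psi_j$ with $|\chi_i-\psi_j|<\eta/2$,
\begin{equation}
Z_n(\{\chi\};\{\psi\}|\lambda)=Q\,\theta_4(\lambda+n\eta)\,\Xi(\lambda,\sigma)\,P_n\,\bigl(1+O(\rme^{-c\nu})\bigr), \label{main}
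\end{equation}
where $c>0$ and the implied constant depend only on $\eta$ and $p$.}

No limiting distribution of the spectral parameters is assumed. If $|\varphi_{ij}|\le\eta/2-\delta$ for all $i$ and $j$, then every term of the sum $\nu_1$ above is at least $2\sin^2(\pi\delta/\eta)$, so the error is exponentially small in $n$. In the homogeneous case $\varphi_{ij}=\varphi$ we have
\[
P_n=W(\varphi)^{n^2},\qquad \sigma=n(\eta/2-\varphi),\qquad \nu=2n\cos(\pi\varphi/\eta).
\]

To prove (\ref{main}), expand $f$ in its absolutely convergent Fourier series $\sum_kf_k\rme^{2\rmi k\lambda}$. Then, as in \cite[Section 6]{Ros09}, the right hand side of (\ref{det}) becomes $\sum_kf_k\rme^{2\rmi k\lambda}D_n(\rme^{2\rmi k\eta})$. We insert (\ref{Das}) and sum over $k$. Since $G_n/\Delta_n=Z_n/(g_nP_n)$, and $\theta_3$ is bounded away from zero on the real line, the result is
\begin{equation}
\frac{Z_n}{g_nP_n}=Q\,\Xi(\lambda,\sigma)+O(\rme^{-c\nu}). \label{add}
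\end{equation}
By continuity this remains true when some of the $\chi_i$, or some of the $\psi_j$, coincide.

The function $\Xi$ is continuous, and
\[
\Xi(\lambda+\pi,\sigma)=\Xi(\lambda+\eta,\sigma-\eta)=\Xi(\lambda,\sigma).
\]
It is thus a function on a compact torus, and it remains to show that it is positive at every point. The terms of its series have both signs, so we use the positivity of the vertex weights instead.

Fix $\lambda$ and a real number $t$. Apply (\ref{add}) to the homogeneous model with $n=2k$, $\varphi=-t/n$, and $\lambda-k\eta$ in place of $\lambda$. Then $\sigma=k\eta+t$, and
\[
Q\,\Xi(\lambda,t)=\lim_{k\to\infty}Y_k(t),\qquad Y_k(t)=\frac{Z_n}{\theta_4(\lambda+k\eta)\,W(-t/n)^{n^2}}.
\]
In particular, $\Xi\ge0$. For $|\varphi|\le\eta/4$ the logarithms of $W(\varphi)$ and of the weights (\ref{weights}) have second derivatives bounded uniformly in $\lambda$ and $r$. There are $n^2$ vertices and $\varphi=-t/n$. So for $|t|\le n\eta/4$ each state contributes to $Y_k$ a term $\rme^{H(t)}$ with $|H''|\le C$, where $C$ does not depend on $k$. For fixed $t$, $u$ and large $k$ it follows that $2H(t)\le H(t-u)+H(t+u)+Cu^2$. Summing over the states with the Cauchy--Schwarz inequality and letting $k\to\infty$, we obtain
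\[
\Xi(\lambda,t)^2\le\rme^{Cu^2}\,\Xi(\lambda,t-u)\,\Xi(\lambda,t+u)
\]
for all real $t$ and $u$. Hence, if $\Xi(\lambda,\cdot)$ has one zero, it vanishes identically. But
\[
\int_0^{k\eta}\theta_2(0)\,\theta_3(\lambda+t)\,\Xi(\lambda,t)\,dt=\sum_{m=1}^kf(\lambda+m\eta)\int_{-\infty}^\infty\rme^{-\kappa v^2}\theta_2(v)\,dv+O(1).
\]
The last integral is positive, because $\theta_2$ has positive Fourier coefficients. Also $f$ has a positive minimum on the real line. So the right hand side tends to infinity with $k$, and $\Xi(\lambda,\cdot)$ has no zeros. This completes the proof of (\ref{main}).

\section{Thermodynamic limit for three-coloring model}
\label{s:5}

We now prove (\ref{3c}). Let $\varepsilon>0$, $\eta=2\pi/3$ and $\chi_i=\psi_j=0$, so that $\sigma=n\pi/3$, $\nu=2n$ and $\kappa=1/(2L)$. It is shown in the Appendix that there are a real $\lambda$ and a nome $0<p<1$ with $\zeta_r=z_r$ for all $r$. Then $g_r/g_s=(z_s/z_r)^{1/3}$, and in each of the cases (\ref{weights}) the weight of the configuration $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ equals $(z_az_d)^{1/3}(z_bz_c)^{1/6}$.

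Thus an internal face of color $r$ receives the weight $z_r$, and a boundary face which is not a corner receives $z_r^{1/2}$. Two corners receive $z_0^{1/3}$ and two receive $z_n^{1/6}$. Since $\prod_{j=1}^{n-1}z_j=g_0g_n/(g_1g_{n-1})$, we get
\begin{equation}
Z_n^{\mathrm{3C}}=z_0^{4/3}z_n^{5/3}\prod_{j=1}^{n-1}z_j^2\;Z_n=\frac{z_n^{1/3}}{(z_2\,z_{n+1})^{2/3}}\,Z_n. \label{bdry}
\end{equation}

In the series for $\Xi(\lambda,n\pi/3)$ put $m=l-n$ and $\lambda'=\lambda-n\eta$. Then $\sigma-m\eta=n\pi-2\pi l/3$ and $\theta_3(\lambda+\sigma)=\theta_3(\lambda')$. We group the terms according to $l$ modulo $3$. Poisson summation gives
\[
\sum_{l\equiv j\ (\mathrm{mod}\ 3)}\rme^{-(n\pi-2\pi l/3)^2/(2L)}=\sqrt{\frac L{2\pi}}\;\theta_3(\pi j/3\,|\,\rho),\qquad \rho=(-1)^np^{1/2}.
\]
With $b(p)=\theta_2(0)/\theta_2(\pi/3)$ we therefore have
\[
\Xi=\sqrt{\frac L{2\pi}}\,\frac{(-1)^n}{\theta_3(\lambda')}\left(\theta_3(0|\rho)f(\lambda')-\theta_3(\pi/3|\rho)\,\frac{f(\lambda'+\eta)+f(\lambda'-\eta)}{b(p)}\right).
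\]
By the identity (\ref{dn}) of the Appendix, the last fraction is $f(\lambda')/z_{-n}$. Write $E_k=E(p^k)$. The transformation law of the Dedekind function,
\[
E(q_a^2)=\sqrt{L/a}\;\rme^{\pi a/(12L)}\,p^{\pi/(12a)}E(p^{2\pi/a}),
\]
gives $Q\sqrt{L/(2\pi)}=p^{-7/24}E_2/(3E_3E_6)$. Now (\ref{main}) and (\ref{bdry}) yield
\[
Z_n^{\mathrm{3C}}=\frac{E_2\,\theta_3(0|\rho)}{3p^{7/24}E_3E_6}\,\frac{(-1)^n}{(z_2\,z_{n+1}\,z_{-n})^{2/3}}\left(z_{-n}-\frac{\theta_3(\pi/3|\rho)}{\theta_3(0|\rho)}\right)W(0)^{n^2}\bigl(1+O(\rme^{-cn})\bigr).
\]
The three functions of $p$ occurring here are expressed through $\varepsilon$ in the equalities (\ref{ratio}), (\ref{W0}) and (\ref{amp}) of the Appendix. Substituting them, we arrive at (\ref{3c}).\footnote{As a check, for $(z_0,z_1,z_2)=(4,1/2,1/2)$ and $n=6$ the main term of (\ref{3c}) is about $1.5165\cdot10^6$. The exact value, from the polynomials tabulated in \cite{Ros11}, is about $1.5166\cdot10^6$.}

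The coefficient of $w^{n^2}$ in (\ref{3c}) depends only on $n$ modulo $6$, and it is positive because $\Xi>0$. Hence (\ref{conj}) holds for $\varepsilon>0$, and for $\varepsilon=0$ it follows from (\ref{asm}). Rosengren's conjecture is therefore true for all positive weights. We also see that the power $n^{-5/36}$ occurs only when the three weights are equal. Our estimates are not uniform as $p\to0$, and they do not describe the crossover from (\ref{3c}) to (\ref{asm}).

\section*{Appendix}

Here $\eta=2\pi/3$. For a nome $x$ put
\[
a(x)=\frac{\theta_4(0|x)}{\theta_4(\pi/3|x)}=\prod_{k\ge1}\frac{(1-x^{2k-1})^3}{1-x^{6k-3}}=\frac{E(x)^3E(x^6)}{E(x^2)^3E(x^3)},\qquad
b(x)=\frac{\theta_2(0|x)}{\theta_2(\pi/3|x)}.
\]
Then $a(-x)=\theta_3(0|x)/\theta_3(\pi/3|x)$ and $a(x)a(-x)=a(x^2)$. On the interval $0<x<1$ the function $a(x)$ decreases from $1$ to $0$, and $a(-x)>1$.

The sum $J=\zeta_0^{-1}+\zeta_1^{-1}+\zeta_2^{-1}$ is an elliptic function of $\lambda$ with the periods $\pi/3$ and $\rmi L$. It has at most one simple pole in a cell, so it is constant. Evaluating it at $\lambda=0$, $\pi/2$ and $(\pi+\rmi L)/2$, we see that $a(p)$, $a(-p)$ and $-b(p)$ are the three roots of the equation $X^2+2/X=J$. Since $p$ is arbitrary, Vieta's formulas give
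\begin{equation}
a(x)+a(-x)=b(x)=\frac2{a(x)a(-x)}=\frac2{a(x^2)}. \label{vieta}
\end{equation}
The addition formula
\[
\theta_3(\lambda+\eta)\theta_4(\lambda-\eta)+\theta_3(\lambda-\eta)\theta_4(\lambda+\eta)=\frac{2\theta_3(\eta)\theta_4(\eta)}{\theta_3(0)\theta_4(0)}\,\theta_3(\lambda)\theta_4(\lambda)
\]
can now be written as
\begin{equation}
f(\lambda+\eta)+f(\lambda-\eta)=b(p)f(\lambda)/\zeta_0. \label{dn}
\end{equation}

Let positive numbers $z_r$ with product $1$ and $\varepsilon>0$ be given. Put $A=(1-\varepsilon^2)^{1/3}$ and choose $p$ so that $a(p)=A$. By (\ref{eps}), $J=A^2+2/A=\sum_rz_r^{-1}$. The inequality $z_1^{-1}+z_2^{-1}\ge2z_0^{1/2}$ shows that $X=z_0^{-1/2}$ satisfies $X^2+2/X\le J$, so $a(p)\le X\le a(-p)$. These bounds are the values of $\zeta_0^{-1/2}$ at $\lambda=0$ and $\lambda=\pi/2$. Hence $\zeta_0=z_0$ for some real $\lambda$. The pairs $\{\zeta_1,\zeta_2\}$ and $\{z_1,z_2\}$ then have the same product and the same sum of inverses, so they coincide. Changing the sign of $\lambda$ if necessary, we get $\zeta_r=z_r$ for all $r$.

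By (\ref{vieta}), the numbers $a(\pm p^{1/2})$ have the sum $2/A$ and the product $A$. Thus $a(\mp p^{1/2})=(1\pm\varepsilon)/A$, that is,
\begin{equation}
\frac{\theta_3(\pi/3|\rho)}{\theta_3(0|\rho)}=\frac{(1-\varepsilon^2)^{1/3}}{1+\varepsilon_n}. \label{ratio}
\end{equation}
Next we put $u=\pi/3$ in the classical identities
\begin{align*}
\theta_3(0|x)\theta_2(u|x)+\theta_2(0|x)\theta_3(u|x)&=\theta_2(u/2\,|\,x^{1/2})^2,\\
\theta_3(0|x)\theta_4(u|x)-\theta_4(0|x)\theta_3(u|x)&=2\,\theta_1(u|x^2)^2
\end{align*}
and use the product expansions. This gives
\begin{equation}
a(-x)+b(x)=\frac{3E(x^3)^3}{E(x)E(x^2)E(x^6)},\qquad a(-x)-a(x)=\frac{6xE(x^{12})^3}{E(x^2)E(x^4)E(x^6)}. \label{diff}
\end{equation}
By analyticity (\ref{vieta}) and (\ref{diff}) hold for negative $x$ too. From (\ref{vieta}) we have $(a(-p)+b(p))^2=A^2+8/A=(9-\varepsilon^2)/A$. Taking $x=p$ in the first equality (\ref{diff}) and $x=p^{1/2}$ in the second, we obtain
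\begin{equation}
A=\frac{E_1^3E_6}{E_2^3E_3},\qquad 9-\varepsilon^2=\frac{9E_1E_3^5}{E_2^5E_6},\qquad \varepsilon=\frac{3p^{1/2}E_1^2E_6^4}{E_2^4E_3^2}. \label{eta}
\end{equation}
The product expansions also give $[\pi/3]=\sqrt3E_6/(2E_2^3)$ and $\an{\pi/3}=2E_6^2/(3E_3^4)$. Therefore
\begin{equation}
W(0)=\frac{[\pi/3]}{\an{\pi/3}}=\frac{3\sqrt3}4\,\frac{E_3^4}{E_2^3E_6}=\frac{(9-\varepsilon^2)^{3/4}}{4A^{1/4}}=w. \label{W0}
\end{equation}

Finally, $\theta_4(0|x)=E(x)^2/E(x^2)$, so (\ref{diff}) implies
\[
a(x)^3\bigl(a(-x)+b(x)\bigr)=3\,\theta_4(0|x)^4E(x^6)^2/E(x^2)^6.
\]
For $x=-\rho$ the left hand side is $(1+\varepsilon_n)^3(3-\varepsilon_n)/A^4$, and $\theta_4(0|x)=\theta_3(0|\rho)$. Together with (\ref{eta}) this gives
\begin{equation}
\left(\frac{E_2\,\theta_3(0|\rho)}{3p^{7/24}E_3E_6}\right)^4=\frac{(1+\varepsilon_n)^3(3-\varepsilon_n)\,E_2^{16}}{3^5p^{7/6}E_1^6E_3^2E_6^8}=\frac{(1+\varepsilon_n)^3(3-\varepsilon_n)}{\varepsilon^{7/3}(9-\varepsilon^2)^{4/3}}. \label{amp}
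\end{equation}

\end{document}
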